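\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\UU}{\operatorname{U}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C\mathbb P}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bd}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Contact blow-up and desingularization]{Contact blow-up along arbitrary submanifolds and desingularization of contact orbifolds}
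\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a contact blow-up along any closed contact submanifold, with no hypothesis on its Reeb flow or its normal bundle, and show that it preserves weak fillability. We use it to desingularize contact orbifolds with arbitrary isotropy. The main step is to prove that a principal bundle over a contact manifold extends to some symplectic cap if and only if it is trivial in complex bordism.
\end{abstract}

\maketitle

\section{Introduction}

A blow-up modifies a space near a submanifold and leaves the rest unchanged. It is the basic tool for removing singularities. Gromov proposed in \cite{G} to carry this operation over to both symplectic and contact geometry. The symplectic blow-up was constructed by McDuff \cite{McD} along any compact symplectic submanifold. Symplectic orbifolds were later resolved by Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM} for isolated singularities, by Niederkr\"uger and Pasquotto \cite{NP} for quotients by tori, and by Mu\~noz and Rojo \cite{MR} for homogeneous isotropy.

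The contact theory is much more limited. Gromov's proposal \cite[p.~343]{G} puts two hypotheses on the centre $S$:
\begin{itemize}
\item[(H1)] $S$ is a Boothby--Wang manifold, that is, its Reeb flow is a free circle action.
\item[(H2)] The normal bundle of $S$ is pulled back from the orbit space.
\end{itemize}
Casals, Pancholi and Presas developed the contact blow-up under these hypotheses in \cite{CPP}. They showed that it is a surgery, different from the topological blow-up. Along a transverse loop it replaces $S^1\times D^{2k}$ by $D^2\times S^{2k-1}$. Most contact manifolds do not satisfy (H1), so this operation cannot be applied to the isotropy set of a general contact orbifold.

For centres of codimension two with trivial normal bundle there are related symplectic handles. They are due to Gay \cite{Ga} and Eliashberg \cite{El} in dimension three, and to D\"orner, Geiges and Zehmisch \cite{DGZ} for the binding of an open book in higher dimensions. In \cite{DGZ} the handle is the product of a disc with a symplectic cap of the binding. Conway and Etnyre \cite{CoE} and Lazarev \cite{La} have since proved that every closed contact manifold has a cap.

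In this paper we remove both (H1) and (H2). We replace a neighbourhood of $S$ by a sphere bundle over a symplectic cap of $S$. Gromov's hypotheses give the special case in which the cap is a disc bundle. In general the difficulty is to find a cap over which the normal bundle extends. For an orbifold, the normal bundle has fibre $\CC^k/\Gamma$, and its structure group $G$ is a compact Lie group which need not be connected. We show that the only obstruction to such a cap lies in the complex bordism of $BG$.

The proof has three steps. First we adapt the arguments of \cite{BCS,CoE,La} to manifolds carrying a bundle, which reduces the problem to the boundary of a Stein domain. Then we embed the Stein domain in a projective manifold over which the bundle extends. Finally, we twist the extended bundle by a large power of a negative line bundle. Its sphere bundle then becomes a contact manifold which can be glued in arbitrarily close to $S$.

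Our main results are the following. All contact structures are cooriented.

\begin{theorem}\label{thm:blowup}
Let $S$ be a closed contact submanifold of positive codimension in a closed contact manifold $(Y,\xi)$. There are a symplectic cap $C$ of $S$, a hermitian bundle $E\to C$ extending the normal bundle of $S$, an arbitrarily small tubular neighbourhood $T$ of $S$, and a contact structure on
$$
\tilde Y=(Y-T)\cup \Sph(E)
$$
which equals $\xi$ on $Y-T$. Here $\Sph(E)$ is the sphere bundle. If $Y$ is weakly fillable, then so is $\tilde Y$.
\end{theorem}

\begin{theorem}\label{thm:orbifold}
Let $(Y,\xi)$ be a closed contact orbifold and let $U$ be an open neighbourhood of its isotropy set. For some $r\geq 1$, a finite sequence of contact blow-ups turns the disjoint union of $r$ copies of $Y$ into a closed contact manifold $\tilde Y$, leaving the copies of $Y-U$ unchanged. If $Y$ is weakly filled by a symplectic orbifold, then $\tilde Y$ is weakly filled by a symplectic manifold.
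\end{theorem}

\begin{theorem}\label{thm:cap}
Let $G$ be a compact Lie group and let $P$ be a principal $G$-bundle over a closed contact manifold $(S,\xi)$ of dimension $2m-1$. Then $S$ has a symplectic cap over which $P$ extends if and only if $[S,\xi,P]=0$ in $MU_{2m-1}(BG)$.
\end{theorem}

In particular, $Y-U$ always embeds in a closed contact manifold of the same dimension, which is weakly fillable if $Y$ is. The integer $r$ comes from the obstruction of Theorem \ref{thm:cap}, which is torsion but need not vanish. Our blow-up depends on choices and, like that of \cite{CPP}, it has no natural blow-down map. We do not claim that it preserves strong fillability.

The last section contains some examples.

\section{Contact orbifolds}

All orbifolds are effective, and we write $\Gamma_p$ for the isotropy group at a point $p$. The \emph{isotropy set} consists of the points where $\Gamma_p$ is non-trivial. Forms on an orbifold are invariant forms in the charts. The Moser and Gray arguments produce invariant vector fields from invariant data, so the usual neighbourhood theorems hold for orbifolds.

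\begin{definition}\label{def:weak}
A contact orbifold $(Y,\xi)$ of dimension $2n-1$ is an orbifold with a cooriented distribution $\xi=\ker\alpha$ such that $\alpha\wedge(d\alpha)^{n-1}$ is a volume form. We orient $Y$ by this form. A $2$-form $\omega$ \emph{dominates} $\xi$ if
\begin{equation}\label{eqn:dom}
\alpha\wedge\big((1-\kappa)\,\omega+\kappa\, d\alpha\big)^{n-1}>0\qquad\text{for all }\kappa\in[0,1].
\end{equation}
A \emph{weak filling} of $Y$ is a compact symplectic orbifold $(W,\omega)$ with oriented boundary $Y$ such that $\omega|_Y$ dominates $\xi$.
\end{definition}

For manifolds this is the definition of \cite{MNW}. Condition (\ref{eqn:dom}) does not depend on the choice of $\alpha$, and it is open in $\omega$ when $Y$ is compact. A \emph{symplectic cap} of a contact manifold $S$ is a compact symplectic manifold whose boundary is $S$ and is strongly concave. We always discard the closed components of a cap.

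The following normalization of the collar is as in \cite{MNW}.

\begin{lemma}\label{lem:collar}
Let $(W,\omega)$ be a weak filling of $(Y,\ker\alpha)$, and let $\eta$ be a closed $2$-form on $Y$ cohomologous to $\omega|_Y$. For every small $\varepsilon>0$ there is a compact symplectic orbifold $W_\varepsilon$ whose boundary $\{1\}\times Y$ has a collar $[\frac12,1]\times Y$ with symplectic form $d(x\alpha)+\varepsilon\eta$, where $x\in[\frac12,1]$.
\end{lemma}

\begin{proof}
Put $\eta_0=\omega|_Y$ and $\eta=\eta_0+d\beta$. By Moser's argument, $\varepsilon\omega=d(x\alpha)+\varepsilon\eta_0$ on a collar of $\bd W=\{x=0\}$. By (\ref{eqn:dom}), this expression is symplectic for all $x\geq0$. Take a function $\chi(x)$ equal to $0$ for $x\leq\frac14$ and to $1$ for $x\geq\frac12$. Attach $[0,1]\times Y$ to $(W,\varepsilon\omega)$, with the form $d(x\alpha)+\varepsilon(\eta_0+d(\chi\beta))$. For small $\varepsilon$ this is also non-degenerate on the compact set $[\frac14,1]\times Y$.
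\end{proof}

\begin{definition}
A closed subset $S$ of a closed contact orbifold is a \emph{homogeneous submanifold} if, in a chart centred at any $p\in S$, it is the image of a contact submanifold fixed pointwise by $\Gamma_p$.
\end{definition}

Such an $S$ is a closed contact manifold. Its normal space $N_p=(T_pS\cap\xi)^{\perp d\alpha}\subset\xi_p$ is a faithful symplectic representation of $\Gamma_p$. We make it unitary by fixing a compatible complex structure on the normal bundle. We say that $S$ has \emph{type} $\Gamma<\UU(k)$ if all the pairs $(N_p,\Gamma_p)$ are isomorphic to $(\CC^k,\Gamma)$. Representations of finite groups are rigid, so a connected $S$ always has a type. A contact submanifold of codimension $2k$ in a manifold has type $\{1\}<\UU(k)$.

\begin{lemma}\label{lem:max}
Suppose that $Y$ has non-empty isotropy set. The points where $|\Gamma_p|$ is maximal form a finite disjoint union of connected homogeneous submanifolds. For each of them, $k\geq1$ and $\Gamma$ fixes no non-zero vector of $\CC^k$.
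\end{lemma}

\begin{proof}
This set is closed, and in a chart centred at one of its points $p$ it is the fixed set of $\Gamma_p$. The Reeb field is invariant, hence tangent to the fixed set. The invariant subspace of the symplectic representation $\xi_p$ is symplectic. So the fixed set is a contact submanifold, and $N_p$ is the sum of the non-trivial isotypic components of $\xi_p$.
\end{proof}

\section{Neighbourhood of a homogeneous submanifold}\label{sec:nbhd}

Let $S\subset Y$ be a homogeneous submanifold of type $\Gamma<\UU(k)$, with $k\geq1$. We write $\dim Y=2n-1$ and $\dim S=2m-1$, so that $n=m+k$. As in \cite[Section 4]{MR}, the structure group of the normal bundle $N$ reduces to the normalizer of $\Gamma$. More precisely, put
$$
G=N_{\UU(k)}(\Gamma)/\Gamma .
$$
The unitary maps $\CC^k\to N_p$ carrying $\Gamma$ to $\Gamma_p$, taken modulo $\Gamma$, form a principal $G$-bundle $P\to S$, and $N=P\times_G(\CC^k/\Gamma)$.

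Consider any principal $G$-bundle with a connection over a manifold, and the associated bundle with fibre $\CC^k/\Gamma$. The Lie algebra of $G$ consists of skew-hermitian matrices commuting with $\Gamma$. So in each orbifold chart we have a $\Gamma$-invariant unitary connection $\nabla$, with curvature $R$. Let $z$ be the tautological section over the total space, and define
$$
\rho=\tfrac12|z|^2,\qquad \sigma=\tfrac12\im\langle z,\nabla z\rangle,\qquad \theta=\sigma/\rho .
$$
The form $\theta$ is pulled back from the sphere bundle. The form $\sigma$ vanishes on horizontal vectors. With respect to the splitting into vertical and horizontal spaces,
\begin{equation}\label{eqn:dsigma}
d\sigma=\omega_0\oplus F_z,\qquad F_z=\tfrac12\im\langle z,Rz\rangle,
\end{equation}
where $\omega_0$ is the standard symplectic form of $\CC^k$. We omit pull-backs from the notation.

Fix a connection on $P$ and a contact form $\alpha_S$ on $S$. By the contact neighbourhood theorem \cite[Theorem 2.5.15]{Ge}, for any small $\delta>0$ we can identify $\{\rho\leq6\delta\}\subset N$ with a neighbourhood of $S$ in $Y$, and choose the contact form of $Y$, so that
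$$
\alpha=\alpha_S+\sigma=\alpha_S+\rho\,\theta\qquad\text{on }\{\rho\leq 6\delta\}.
$$

\begin{lemma}\label{lem:volume}
The form $\mu_u=\alpha_S\wedge\theta\wedge(d\alpha_S+u\,d\theta)^{n-2}$ is a volume form on $\Sph(N)$ for $0<u\leq6\delta$. If $a>0$, $b$ and $c$ are functions of $s\in I\subset\RR$, then on $I\times\Sph(N)$ we have
\begin{equation}\label{eqn:volume}
(a\alpha_S+c\,\theta)\wedge\big(d(a\alpha_S+b\,\theta)\big)^{n-1}=(n-1)\,a^{n-2}(a'c-ab')\,ds\wedge\mu_{b/a}.
\end{equation}
\end{lemma}

\begin{proof}
We have $d(a\alpha_S+b\theta)=ds\wedge(a'\alpha_S+b'\theta)+a\,d\alpha_S+b\,d\theta$. Since $\dim\Sph(N)=2n-2$, only the terms containing $ds$ survive in the product, and this gives (\ref{eqn:volume}). For $a=1$ and $b=c=s=\rho$, the left hand side is $\alpha\wedge(d\alpha)^{n-1}$. This proves the first claim.
\end{proof}

\section{Weinstein cobordisms with a principal bundle}

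In this section and the next, $G$ is any compact Lie group. We consider triples $\bS=(S,\xi,P)$ formed by a closed contact manifold of dimension $2m-1$, possibly empty, and a principal $G$-bundle over it. The contact structure makes $TS\oplus\RR$ a complex bundle, so $\bS$ has a class $[\bS]\in MU_{2m-1}(BG)$.

Suppose that $m\geq2$. We write $\bS\prec\bS'$ if there is a Weinstein cobordism from $S$ to $S'$ with a $G$-bundle restricting to $P$ and $P'$. This relation is transitive, and it implies $[\bS]=[\bS']$. We shall use the following results.
\begin{itemize}
\item[(A)] On a closed manifold, each homotopy class of almost contact structures contains an overtwisted contact structure, unique up to isotopy \cite{BEM}.
\item[(B)] Let $X$ be an almost complex cobordism of dimension $2m$ with handles of index at most $m$, and with a contact structure on its negative end inducing the almost complex structure there. Suppose that $m\geq3$, or that $m=2$ and the negative end is overtwisted. Then $X$ has a Weinstein structure in the given homotopy class, with the given negative end \cite[Theorem 13.1]{CE}.
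\item[(C)] Every closed contact manifold has a Weinstein cobordism to the boundary of a Weinstein domain. This is proved in \cite{EH} for $m=2$, and in \cite{CoE,La} for $m\geq3$.
\item[(D)] Every Weinstein domain is Weinstein homotopic to a Stein domain \cite[Chapter 13]{CE}.
\end{itemize}

The next lemma is Lazarev's stacking construction \cite{La}, with a bundle added.

\begin{lemma}\label{lem:stack}
If $\bS_0\prec\bS_1$ and $\bS_0\prec\bS_2$, then there is some $\bS_3$ with $\bS_1\prec\bS_3$ and $\bS_2\prec\bS_3$.
\end{lemma}

\begin{proof}
Up to homotopy, a Weinstein cobordism is a sequence of handles attached along isotropic spheres. Suppose first that each of the two cobordisms has a single handle. The attaching spheres have dimension at most $m-1$ in a manifold of dimension $2m-1$. By transversality, a small contact isotopy of one of them makes them disjoint. Taking the handles thin, we can attach both at once. Each handle carries a bundle which is identified with $P_0$ on its attaching region, so $P_0$ extends over the union. The new positive end $\bS_3$ is obtained from each of $\bS_1$ and $\bS_2$ by a single handle.

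If the cobordisms have $p$ and $q$ handles, we apply this case $pq$ times, filling in a rectangular grid.
\end{proof}

We write $\bS\sim\bS'$ if $\bS$ and $\bS'$ have a common upper bound for $\prec$. By Lemma \ref{lem:stack}, this is an equivalence relation. It contains $\prec$ and is compatible with disjoint unions.

\begin{lemma}\label{lem:local}
Let $S$ be connected. Let $\xi_1,\xi_2$ be contact structures on $S$ which are homotopic as almost contact structures on the complement of a point. Then $(S,\xi_1,P)\sim(S,\xi_2,P)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be any contact structure on $S^{2m-1}$, and take the trivial bundle over it. By (C), this triple is equivalent to $\emptyset$. Adding it to $S$ and attaching a $1$-handle, we get $(S,\xi_i,P)\sim(S,\xi_i\#\zeta,P)$.

Up to homotopy, $\xi_1$ and $\xi_2$ differ only in a ball. So by (A) there are overtwisted structures $\zeta_1,\zeta_2$ on the sphere such that $\xi_1\#\zeta_1$ and $\xi_2\#\zeta_2$ are homotopic. Both are overtwisted, hence they are isotopic. An isotopy does not change the isomorphism class of $P$.
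\end{proof}

We now cut a null-bordism at its middle level, an idea used in \cite{BCS}.

\begin{proposition}\label{prop:stein}
If $[\bS]=0$, then $\bS\prec\bS'$ for some $\bS'$ which is the boundary of a Stein domain with a $G$-bundle.
\end{proposition}

\begin{proof}
By (D), it is enough to prove that $\bS\sim\emptyset$. Attaching $1$-handles, we may assume that $S$ is connected. By (A) and Lemma \ref{lem:local}, we may also assume that it is overtwisted.

Let $V$ be a compact connected stably complex manifold with a $G$-bundle whose boundary is $\bS$. Take a handle decomposition of $V$, ordered by index and without handles of index $2m$. Let $V_0$ be the union of the handles of index at most $m-1$. Then $V_0$ and $S_0=\bd V_0$ are connected. Let $X$ be $V-\operatorname{int}V_0$ with the opposite orientation and the opposite stable complex structure. It is a stably complex cobordism from $S$ to $S_0$, built on $S$ with handles of index at most $m$.

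The pair $(\SO/\UU,\ \SO(2m)/\UU(m))$ is $(2m-1)$-connected. Hence the stable structures come from almost complex structures on $V_0$ and on $X$, the second one extending that given by $\xi$. The two resulting complex structures on $TS_0\oplus\RR$ are stably homotopic. By the same connectivity they are homotopic over the $(2m-2)$-skeleton of $S_0$, and so on the complement of a point.

By (B), $X$ and $V_0$ have Weinstein structures in these homotopy classes. The only case not covered by (B) is that of $V_0$ for $m=2$. Then $V_0$ is a $1$-handlebody, its almost complex structure is unique up to homotopy, and we use the standard Weinstein structure. We obtain contact structures $\xi_1,\xi_2$ on $S_0$ such that
$$
\bS\prec(S_0,\xi_1,P_0),\qquad\emptyset\prec(S_0,\xi_2,P_0),
$$
where $P_0$ is the restriction of the bundle over $V$. Lemma \ref{lem:local} completes the proof.
\end{proof}

\section{Symplectic caps with a principal bundle}

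We now cap the boundary of a Stein domain. For the trivial group this is due to Lisca and Mati\'c \cite{LM}. The algebraic approximation of vector bundles on Stein domains is due to Demailly, Lempert and Shiffman \cite{DLS}. For a general group we must also prevent the bundle from ramifying at infinity. We do this with a projective quotient whose bad locus has large codimension, as in the Godeaux--Serre construction, see \cite{Ek}.

Let $G^c$ be the complexification of $G$. It is a reductive algebraic group and $G^c/G$ is contractible, so smooth $G$-bundles and $G^c$-bundles are equivalent.

\begin{lemma}\label{lem:classifying}
Let $M$ be a Stein manifold of complex dimension $m$ with a $G^c$-bundle $P$. There are a projective variety $\bar A$, an affine open set $A\subset\bar A$ which is the complement of an ample divisor, and a smooth Zariski open set $A^\circ\subset\bar A$, such that:
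\begin{itemize}
\item $\bar A-A^\circ$ has codimension greater than $m$.
\item $A^\circ$ carries a principal $G^c$-bundle, whose pull-back by some holomorphic map $f:M\to A\cap A^\circ$ is $P$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a faithful representation $G^c<\SL(d,\CC)$ with a trivial summand, so that the only scalar in $G^c$ is the identity. Let $Q$ be the space of $d\times l$ matrices, with $G^c$ acting on the left, and let $Q^\circ$ be the set of matrices of rank $d$. Put
$$
\bar A=\Proj\,\CC[Q\oplus\CC]^{G^c},
$$
and let $A$ be the set where the last coordinate is non-zero.

The $d\times d$ minors are invariant. Let $A^\circ$ be the set where they do not all vanish. The group $G^c\times\CC^*$ acts freely on $Q^\circ$. Hence $A^\circ=(Q^\circ\times\CC)/(G^c\times\CC^*)$ is smooth, and $(Q^\circ\times\CC)/\CC^*\to A^\circ$ is a principal $G^c$-bundle. The set $Q-Q^\circ$ has codimension $l-d+1$ in $Q$. So $\bar A-A^\circ$ has codimension at least $l-d+1-\dim G^c$, which exceeds $m$ for large $l$.

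By Grauert's theorem \cite{Gra}, $P$ has a holomorphic structure. For large $l$, the associated vector bundle of rank $d$ is generated by $l$ holomorphic sections. These give an equivariant map $P\to Q^\circ$, which descends to $f$.
\end{proof}

\begin{proposition}\label{prop:projective}
Let $M_0$ be a Stein domain with a $G$-bundle $P$. Then $\bd M_0$ has a symplectic cap over which $P|_{\bd M_0}$ extends.
\end{proposition}

\begin{proof}
Write $M_0=\{\phi\leq0\}$ inside a slightly larger Stein manifold $M$, with $\phi$ strictly plurisubharmonic, and extend $P$ to $M$. Let $g:M\to\CC^p$ be a proper holomorphic embedding, with normal bundle $\nu_g$. Choose $c_1<c_2$ such that $|g|^2<c_1$ on $M_0$ and $c_2$ is a regular value of $|g|^2$. Put $M_1=\{|g|^2\leq c_2\}$.

For a large constant $\lambda$, a regularized maximum of $\phi$ and $\lambda(|g|^2-c_1)$ is strictly plurisubharmonic. It equals the first function near $\bd M_0$ and the second near $\bd M_1$. So $M_1-\operatorname{int}M_0$ is an exact symplectic cobordism from $\bd M_0$ to $\bd M_1$, and it suffices to cap $\bd M_1$.

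\smallskip
\emph{The ambient variety.} Take $f:M\to A\cap A^\circ$ as in Lemma \ref{lem:classifying}, and let $F=f^*TA^\circ\oplus\nu_g$. As $M$ is Stein, $F\oplus F'\cong M\times\CC^q$ for some holomorphic bundle $F'$. This defines a holomorphic map
$$
f_1:M\to B_1=\Gr(\operatorname{rk}F,q)\times\Gr(\operatorname{rk}F',q),
$$
and $F$ is the pull-back of the first tautological bundle $\mathcal S$. The image of $f_1$ lies in the set $A_1$ of pairs of complementary subspaces. This set is the complement of an ample divisor, defined by a determinant. Put
$$
B=\bar A\times B_1\times\CP^p,\qquad B^\circ=A^\circ\times B_1\times\CP^p,\qquad B_a=A\times A_1\times\CC^p .
$$
Then $B_a=\{t\neq0\}$ for a section $t$ of an ample line bundle $\cL$ on $B$.

The map $\iota=(f,f_1,g)$ embeds $M$ as a closed submanifold of $B_a$, contained in $B^\circ$. Exact sequences of holomorphic bundles split over $M$, so the normal bundle of $\iota$ is $F\oplus f_1^*TB_1$. This is the restriction of the algebraic vector bundle
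$$
\cN=\mathcal S\oplus TB_1 .
$$
Note that $\cN$ is defined on all of $B$, and has rank $\dim B-m$.

\smallskip
\emph{The projective manifold.} By Cartan's Theorem B on $B_a$, there is a holomorphic section $s$ of $\cN|_{B_a}$ which vanishes on $\iota(M)$ and whose normal derivative there is an isomorphism. On an affine variety, every holomorphic section of an algebraic bundle is a locally uniform limit of algebraic sections. So we can approximate $s$ near $\iota(M_1)$ by $s'/t^j$, with $s'\in H^0(B,\cN\otimes\cL^j)$. We take $j$ so large that $\cN\otimes\cL^j$ is globally generated.

We perturb $s'$ to be generic. Then it is transverse to zero on $B^\circ$. It has no zeros on $B-B^\circ$, because the dimension of this set is less than the rank of $\cN$. So its zero set $Z$ is a compact complex manifold of dimension $m$ contained in $B^\circ$. In particular $Z$ carries a $G^c$-bundle. By the implicit function theorem there is an embedding $\iota':M_1\to Z$, as $C^2$-close to $\iota$ as we wish. It is homotopic to $\iota$ in $B^\circ$, so it pulls back the bundle to $P$.

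\smallskip
\emph{The symplectic form.} A projective embedding of $\bar A\times B_1$ with a hyperplane section supported on the complement of $A\times A_1$ gives a K\"ahler form $\omega'$ on $A^\circ\times B_1$. On the affine part we have $\omega'=d\lambda'$. Let $w$ be the coordinate of $\CC^p$, and for $\epsilon>0$ put
$$
\lambda_\epsilon=\epsilon\lambda'+\epsilon^{-1}d^c\log(1+\epsilon|w|^2).
$$
Then $d\lambda_\epsilon$ extends to a K\"ahler form on $B^\circ$, and $\iota^*\lambda_\epsilon\to d^c|g|^2$ smoothly on $M_1$ as $\epsilon\to0$.

Fix $\epsilon$ small, and then take $\iota'$ close enough to $\iota$. Then $\iota'(M_1)$ is a Liouville domain in the K\"ahler manifold $Z$. By Gray's theorem, its boundary contact structure is isotopic to that of $\bd M_1$. The closure of its complement in $Z$ is the required cap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
A cap over which $P$ extends gives a null-bordism. Conversely, suppose that the class vanishes. For $m\geq2$, we glue the cobordism of Proposition \ref{prop:stein} to the cap of Proposition \ref{prop:projective}, after rescaling. For $m=1$, a null-bordism without closed components is an oriented surface with boundary. This is already a Stein domain, so Proposition \ref{prop:projective} applies directly.
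\end{proof}

We write $rS$ for the disjoint union of $r$ copies of $S$. Bundles and cohomology classes on $S$ are repeated on each copy.

\begin{corollary}\label{cor:cap}
Let $P$ be a principal $G$-bundle over a closed contact manifold $S$. There is an integer $r_0\geq1$ such that, for every positive multiple $r$ of $r_0$, the manifold $rS$ has a cap over which $P$ and all classes of $H^2(S,\RR)$ extend. If $G=\UU(k)$, we can take $r_0=1$.
\end{corollary}

\begin{proof}
Take $b$ line bundles whose Chern classes span $H^2(S,\RR)$. Together with $P$ they define a bundle with group $G'=G\times\UU(1)^b$. Both $MU_*$ and $H_*(BG',\QQ)$ are concentrated in even degrees, so $MU_{2m-1}(BG')$ is a torsion group. If $G=\UU(k)$, then $BG'$ has only even cells and this group is zero. Now apply Theorem \ref{thm:cap}.
\end{proof}

\section{Contact form on the blow-up}\label{sec:blowup}

We return to the notation of Section \ref{sec:nbhd}. Suppose that $(C,\omega_C)$ is a cap of $S$ over which the normal $G$-bundle $P$ extends.

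We first normalize the cap. Attach the negative half of the symplectization of $S$ to $C$, and call the result $\hat C$. After rescaling, $\hat C$ has an end $(0,3)\times S$ on which $\omega_C=d(y\alpha_S)$, $y\in(0,3)$. We now let $C$ be the complement of $\{y<1\}$. Let $E\to\hat C$ be the associated bundle with fibre $\CC^k/\Gamma$. We choose a connection which is pulled back from $S$ over $\{y<2\}$.

Take a function $\chi(y)$ equal to $1$ for $y\leq2$ and to $0$ near $y=3$. The closed form $\omega_C-d(\chi y\alpha_S)$ defines a class in $H^2(C,[1,2]\times S;\RR)$. Adding to $\omega_C$ a small closed form which vanishes for $y\leq2$, we make this class rational. Then for arbitrarily large numbers $K$ there is a hermitian line bundle $L_K\to\hat C$ with a connection of curvature $\mathrm{i}K\omega_C$, which equals $d+\mathrm{i}Ky\alpha_S$ in a trivialization over $\{y<2\}$.

The scalars normalize $\Gamma$ and are central, so we can form
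$$
E_K=E\otimes L_K .
$$
Let $\sigma_K$ and $\theta_K=\sigma_K/\rho$ be the forms of Section \ref{sec:nbhd} for $E_K$, and put
$$
\Omega=\omega_C+d\sigma_K .
$$
For large $K$ the connection on the sphere bundle is fat in the sense of \cite{W}. Indeed, (\ref{eqn:dsigma}) gives
\begin{equation}\label{eqn:fat}
d\sigma_K=\omega_0\oplus(K\rho\,\omega_C+F_z),\qquad |F_z|\leq c_0\,\rho\quad\text{over }C.
\end{equation}
Here $F_z$ comes from the curvature of $E$, so $c_0$ does not depend on $K$. We take $K>1/\delta$, and so large that every $2$-form on $C$ within distance $c_0/K$ of $\omega_C$ is non-degenerate.

Over $\{y<2\}$ we have $E_K=(0,2)\times N$ and $\sigma_K=\sigma+K\rho y\,\alpha_S$. Hence
\begin{equation}\label{eqn:x}
\Omega=d(x\alpha_S+\sigma),\qquad\text{where }x=(1+K\rho)\,y .
\end{equation}
So in the coordinates $(x,z)$ the form $\Omega$ does not depend on $K$.

Choose smooth functions $a(s)$, $h(s)$ and $\psi(s)\in[0,1]$ of $s\geq0$, independent of $K$, such that:
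\begin{itemize}
\item For $s\leq1$ we have $a=1$, $h'<0$ and $\psi=0$. Also $h(0)=2\delta$.
\item For $s>1$ we have $a'>0$ and $h'\leq0$.
\item For $s\geq2$ we have $a=s$, $h=\delta$ and $\psi=1$.
\end{itemize}
Define the following subsets of $E_K$:
\begin{align*}
Y_1&=\{\,x=a(s),\ \rho=h(s),\ 0\leq s\leq1+K\delta\,\}\cong[0,1+K\delta]\times\Sph(N),\\
Y_2&=\{\rho=\delta\}\cap E_K|_C .
\end{align*}
The first lies over $\{y\leq1\}$, and their union is a smooth hypersurface. The part $s\leq1$ of $Y_1$ is identified through $z$ with a shell in the neighbourhood of $S$ in $Y$. Let $T=\{\rho<2\delta\}\subset Y$.

\begin{definition}
The \emph{contact blow-up} of $Y$ along $S$, with cap $C$, is
$$
\tilde Y=(Y-T)\cup Y_1\cup Y_2\ \cong\ (Y-T)\cup\Sph(E_K|_C),
$$
with the $1$-form
$$
\tilde\alpha=\begin{cases}
\alpha&\text{on }Y-T,\\
a\,\alpha_S+(h+\psi/K)\,\theta&\text{on }Y_1,\\
(\delta+1/K)\,\theta_K&\text{on }Y_2 .
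\end{cases}
$$
\end{definition}

The form $\tilde\alpha$ is smooth. For $s\leq1$ the second expression is $\alpha_S+\rho\theta=\alpha$. For $s\geq2$ it agrees with the third, because $\theta_K=\theta+Ky\alpha_S$ and $(\delta+1/K)Ky=x$.

\begin{proposition}\label{prop:contact}
For $K$ large, $\tilde\alpha$ is a contact form. Its kernel is dominated by the $2$-form $\tilde\Omega$ equal to $d\alpha$ on $Y-T$ and to the restriction of $\Omega$ on $Y_1\cup Y_2$.
\end{proposition}

\begin{proof}
For $\kappa\in[0,1]$, put $\Omega_\kappa=(1-\kappa)\tilde\Omega+\kappa\,d\tilde\alpha$. We check that $\tilde\alpha\wedge\Omega_\kappa^{n-1}$ does not vanish.
\begin{itemize}
\item On $Y-T$ it equals $\alpha\wedge(d\alpha)^{n-1}$.

\item On $Y_1$, we have $\Omega_\kappa=d(a\alpha_S+b\theta)$ by (\ref{eqn:x}), with $b=h+\kappa\psi/K$. Note that $0<b/a\leq3\delta$. We apply Lemma \ref{lem:volume} with $c=h+\psi/K$, and find
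$$
a'c-ab'=(a'h-ah')+\tfrac1K(a'\psi-\kappa\,a\psi').
$$
The first summand is positive. The second is non-negative outside the compact interval $[1,2]$. So the sum is positive for $K$ large.

\item On $Y_2$, we have $\Omega_\kappa=u\,\omega_C+v\,d\sigma_K$ with constants $u\geq0$ and $v\geq1$. The kernel of $\tilde\alpha$ is the sum of the hermitian orthogonal of $z$ in the fibre and the horizontal space. By (\ref{eqn:fat}), the restriction of $\Omega_\kappa$ to it is
$$
v\,\omega_0\oplus(u+vK\delta)\Big(\omega_C+\frac{v}{u+vK\delta}\,F_z\Big).
$$
The perturbation of $\omega_C$ has norm at most $c_0/K$, so this form is non-degenerate.
\end{itemize}
The case $\kappa=1$ shows that $\tilde\alpha$ is a contact form. The sign does not depend on $\kappa$, which gives (\ref{eqn:dom}).
\end{proof}

\section{Symplectic filling of the blow-up}

\begin{proposition}\label{prop:filling}
In the situation of Section \ref{sec:blowup}, let $(W,\omega)$ be a weak filling of $Y$, and suppose that the class of $\omega|_S$ extends over $C$. Then $\tilde Y$ has a weak filling $\tilde W$. If $W$ is a manifold, so is $\tilde W$.
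\end{proposition}

\begin{proof}
Define a compact handle $H\subset E_K$ as follows. Over $C$ it is the disc bundle $\{\rho\leq\delta\}$. Over $\{y\leq1\}$ it consists of the points with $x=a(s)$ and $\rho\leq h(s)$ for some $s\geq1$. The two descriptions agree at $y=1$, since $K\delta>1$.

Consider the symplectization $(0,\infty)\times Y$ with the form $d(x\alpha)$. Near $S$ we replace the fibre coordinate $v\in N$ by $z=\sqrt x\,v$. Then $x\alpha$ becomes $x\alpha_S+\sigma$, on the set $\rho(z)\leq6\delta x$. By (\ref{eqn:x}), this identifies $\Omega$ with the form of the symplectization. It follows that $\Omega$ is symplectic on the part of $H$ over $\{y\leq1\}$. Over $C$ we have
$$
\Omega=\omega_0\oplus(1+K\rho)\Big(\omega_C+\frac{F_z}{1+K\rho}\Big),
$$
which is non-degenerate by the choice of $K$.

Using the same coordinates, we attach $H$ to $[\frac12,1]\times Y$ along $\{x=1,\ \rho\leq h(1)\}$. This gives a compact symplectic orbifold
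$$
X=\big([\tfrac12,1]\times Y\big)\cup H,
$$
whose symplectic form we still call $\Omega$. Its boundary consists of $\{\frac12\}\times Y$ and $\tilde Y$, and $\Omega|_{\tilde Y}=\tilde\Omega$. Every component of $\tilde Y$ meets $Y-T$, because $C$ has no closed components. So the boundary orientation of $\tilde Y$ is its contact orientation.

Let $\eta_S=\omega|_S$. The set $\{\rho\leq6\delta\}$ retracts onto $S$, so $\omega|_Y$ is cohomologous to a form $\eta$ which is the pull-back of $\eta_S$ on this set. By hypothesis there is a closed form $\eta_C$ on $\hat C$ which is the pull-back of $\eta_S$ on $\{y<2\}$. The pull-backs of $\eta$ and $\eta_C$ glue to a closed form $\eta_X$ on $X$.

For small $\varepsilon>0$, the form $\Omega+\varepsilon\eta_X$ is symplectic on $X$. It dominates $\ker\tilde\alpha$, by Proposition \ref{prop:contact} and the openness of (\ref{eqn:dom}). On $[\frac12,1]\times Y$ it equals $d(x\alpha)+\varepsilon\eta$. So we can replace the collar of the orbifold $W_\varepsilon$ of Lemma \ref{lem:collar} by $X$. The result is $\tilde W$.
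\end{proof}

The same proof applies to finitely many disjoint centres at once, each with its own cap and a common value of $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Here $\Gamma=\{1\}$ and $G=\UU(k)$. By Corollary \ref{cor:cap}, $S$ has a cap over which the normal bundle and all classes of $H^2(S,\RR)$ extend. Apply Propositions \ref{prop:contact} and \ref{prop:filling}. The bundle in the statement is $E_K|_C$.
\end{proof}

\section{Desingularization of contact orbifolds}

The blow-ups push the isotropy set into the interior of the filling, where it still has to be resolved. For homogeneous isotropy this is done in \cite{MR}, and for quotients by tori in \cite{NP}. The general case reduces to the method of \cite{NP} by the divisorialification procedure of Bergh and Rydh \cite{Be,BR}. We include the argument.

\begin{lemma}\label{lem:interior}
Let $W$ be a compact symplectic orbifold whose isotropy set does not meet $\bd W$. Then there is a compact symplectic manifold with the same boundary which agrees with $W$ near $\bd W$.
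\end{lemma}

\begin{proof}
We use symplectic cuts \cite{Le}. Let $Z$ be a closed symplectic suborbifold of the interior, given in each chart by an invariant submanifold $Z'$. Let $S^1$ act unitarily on the fibres of its normal bundle, with positive weights. By the symplectic neighbourhood theorem this is a Hamiltonian action near $Z$. Cutting at a small level replaces a neighbourhood of $Z$ by a divisor $D$. Near the points of $D$ over $p\in Z$, the result is modelled on
\begin{equation}\label{eqn:cut}
(Z'\times S^{2k-1}\times\CC)/(\Gamma_p\times S^1),
\end{equation}
where $S^1$ acts on $\CC$ with weight $-1$. The factor $\CC$ defines an orbifold line bundle $\cO(D)$, which is trivial away from $D$.

\smallskip
\emph{Step 1.} Suppose given a finite list of orbifold line bundles $L_i$, initially empty. Let $\Delta_p$ be the normal subgroup of $\Gamma_p$ which acts trivially on all their fibres. Let $e(p)$ be the codimension of the fixed set of $\Delta_p$ in a linear chart centred at $p$. For $q$ in this chart, $\Delta_q=\Delta_p\cap\Gamma_q$. So $e(q)\leq e(p)$, with equality exactly when $\Delta_p$ fixes $q$. Hence the set $Z$ where $e$ is maximal is a closed symplectic suborbifold.

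If the maximum is positive, we cut along $Z$ with all weights equal to $1$. The $L_i$ are pulled back from $Z$ near $Z$, so they extend over $D$. We add $\cO(D)$ to the list. At a point of $D$ over $p$, the new group $\Delta$ is contained in $\Delta_p\times\{1\}$. It fixes the directions $Z'$ and $\CC$ in (\ref{eqn:cut}), so the maximum of $e$ has decreased. After finitely many cuts we have $e=0$. Then the line bundles embed all the isotropy groups in a fixed torus $\mathbb T$.

\smallskip
\emph{Step 2.} Suppose that some isotropy remains. Take $g\in\mathbb T$ of prime order $\ell$ in an isotropy group of maximal order, and let $Z=\{p\mid g\in\Gamma_p\}$. The eigenvalues of $g$ on the normal bundle of $Z$ are $e^{2\pi\mathrm{i}a_j/\ell}$, with $0<a_j<\ell$. Let $S^1$ act on the eigenbundles with weights $a_j$. The subgroup $\ZZ_\ell$ acts by powers of $g$, hence trivially on the orbifold, and we cut by $S^1/\ZZ_\ell$. In the model (\ref{eqn:cut}) the weight on $\CC$ is now $-\ell$, and the group is replaced by its quotient by $(g,e^{-2\pi\mathrm{i}/\ell})$.

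If $v\in S^{2k-1}$ has a non-zero component of weight $a_j$, then for each $\gamma\in\Gamma_p$ at most $a_j$ elements $(\gamma,t)$ fix $v$. So the new isotropy group has order at most $|\Gamma_p|\,a_j/\ell<|\Gamma_p|$.

We extend $L_i$ over $D$ by letting $S^1$ act on it with a weight $b_i$ such that $g$ acts by $e^{2\pi\mathrm{i}b_i/\ell}$, and we add $\cO(D)$ to the list. An element acting trivially on $\cO(D)$ has a representative $(\gamma,1)$. If it also acts trivially on the $L_i$, then $\gamma=1$. So we still have $e=0$.

The group $\Gamma_p\subset\mathbb T$ is constant on each component of the set where its order is maximal. Each such component is therefore contained in $Z$ or disjoint from it. A small cut removes at least one of them and creates none. Repeating this step, we reach a manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
We use induction on the maximal order of the isotropy groups of $Y$. Suppose that it is greater than $1$, and let $S_1,\dots,S_q$ be the homogeneous submanifolds given by Lemma \ref{lem:max}. By Corollary \ref{cor:cap}, there is an $r_1$ such that each $r_1S_i$ has a cap over which its normal $G$-bundle and the classes of $H^2(S_i,\RR)$ extend. We blow up $r_1Y$ along all the $r_1S_i$, using disjoint neighbourhoods contained in the copies of $U$. By Proposition \ref{prop:contact}, we get a closed contact orbifold $Y'$.

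The isotropy group of a new point is the stabilizer in $\Gamma$ of a non-zero vector of $\CC^k$. This is a proper subgroup by Lemma \ref{lem:max}, so the maximal order has decreased. The isotropy set of $Y'$ is disjoint from the copies of $Y-U$. If $W$ is a weak filling of $Y$, then Proposition \ref{prop:filling}, applied to $r_1W$, gives a weak filling of $Y'$.

We repeat the process with $Y'$. After finitely many steps we obtain a contact manifold $\tilde Y$, and $r$ is the product of the integers used. If $Y$ has a weak filling, then $\tilde Y$ is weakly filled by an orbifold whose isotropy set does not meet the boundary. Lemma \ref{lem:interior} turns this filling into a manifold.
\end{proof}

\begin{corollary}
If a closed contact orbifold has a weak filling, then the complement of its isotropy set is tight.
\end{corollary}

\begin{proof}
An overtwisted disc would lie in $Y-U$ for small $U$, and hence in $\tilde Y$. But weakly fillable contact manifolds are tight \cite[Theorem 1]{SSZ}.
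\end{proof}

\section{Examples}

\noindent\textbf{Example 1. A Boothby--Wang centre.}
Suppose that (H1) and (H2) hold, so $S\to\Sigma$ is a circle bundle and $N$ is the pull-back of a bundle $V\to\Sigma$. We can take as $C$ the disc bundle over $\Sigma$ with concave boundary $S$, and as $E$ the pull-back of $V$. For $K$ large, the part of $Y_2$ over the zero section is a contact submanifold of codimension two. It is a Boothby--Wang bundle over $\mathbb P(V)$, and its complement in $\tilde Y$ is diffeomorphic to $Y-S$. This is the kind of exceptional divisor considered in \cite{G,CPP}. If $\Sigma$ is a point, we replace $S^1\times D^{2k}$ by $D^2\times S^{2k-1}$.

\smallskip\noindent\textbf{Example 2. An overtwisted centre.}
Every closed contact manifold $S$ embeds in a standard contact sphere of large dimension \cite{G}. If $S$ is overtwisted then (H1) fails, since Boothby--Wang manifolds are fillable. Theorem \ref{thm:blowup} still gives a blow-up of the sphere along $S$, and it is weakly fillable.

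\smallskip\noindent\textbf{Example 3. Equivariant caps.}
Let a finite group $G$ act freely on a closed contact manifold $S$, preserving a contact form. By Theorem \ref{thm:cap}, the action extends to a free symplectic action on some cap if and only if $S/G$ is zero in $MU_{2m-1}(BG)$. This fails for the antipodal map of $S^{2m-1}$, since $\mathbb{RP}^{2m-1}$ is non-zero in the homology of $B\ZZ_2$. It always holds for a suitable number of copies of $S$.

\smallskip\noindent\textbf{Example 4. Fillings with homogeneous isotropy.}
Suppose that the isotropy set of a weak filling $W$ is a disjoint union of submanifolds $Z$, each with constant isotropy group, as in \cite{MR}. Then a weakly fillable desingularization exists with $r=1$. Indeed, each $Z$ is a symplectic manifold. The path of invariant forms in (\ref{eqn:dom}) shows that its almost complex structure and its normal $G$-bundle restrict to those of the contact manifold $\bd Z$. Take line bundles on $Z$ whose Chern classes span $H^2(Z,\RR)$. Then $Z$ is a null-bordism of $\bd Z$ with all these bundles, so Theorem \ref{thm:cap} gives a cap as required in Proposition \ref{prop:filling}. Since $\Gamma$ acts freely on $S^{2k-1}$, one blow-up along each $\bd Z$ gives a manifold, and we resolve its filling by Lemma \ref{lem:interior}.

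\smallskip\noindent\textbf{Example 5. A non-zero obstruction.}
Let the symmetric group $\mathfrak S_3$ act on $\CC\oplus\CC^2$ by the sum of the sign representation and the irreducible representation of dimension two. Put $Y=S^5/\mathfrak S_3$. The points of maximal isotropy form the circle $S=S^1/\{\pm1\}$. Its type is $\Gamma=\ZZ_3$, acting with weights $(1,-1)$, and $G$ has two components. Going once around $S$ exchanges the two eigenlines of $\Gamma$. So $S$ represents the non-zero element of $MU_1(BG)=\ZZ_2$, and its normal bundle extends over no cap. For two copies of $Y$ the obstruction vanishes, and the first step in the proof of Theorem \ref{thm:orbifold} can be done with $r_1=2$.

\end{document}
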